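\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp thresholds under a shifting climate and a weak Allee effect:\\ any dimension and optimal tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When its habitat recedes at a constant speed, a species with a weak Allee effect may survive or disappear according to its initial distribution. For a monostable reaction-diffusion model, Bouhours and Giletti showed that the transition between these outcomes is sharp for compactly supported data, on the line and in cylinders with bounded cross section. We prove that it is sharp in $\R^N$ for every $N$, over the whole intermediate range of speeds, without compact support or symmetry. Our condition on the tail of the datum is explicit and optimal: in the two-patch model, extinction is impossible whenever it fails. We also extend the threshold speed theorem to bounded data. Finally, in the two-patch model, we show that the threshold solution converges to the critical ground state when $N=1$. When $N\geq2$ and the datum has compact support, it remains localized and approaches the set of critical ground states.
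\end{abstract}

\section{Introduction}

We study the Cauchy problem
\be\label{fixed}
\begin{cases}
\partial_tu-\Delta u=f(x-cte,u), & t>0,\ x\in\R^N,\\
u(0,x)=u_0(x), & x\in\R^N,
\end{cases}
\ee
where $N\geq1$, $c\geq0$ and $e=(1,0,\dots,0)$. Initial data are always bounded and nonnegative, and we write $x=(z,y)\in\R\times\R^{N-1}$. Our main example is the \emph{two-patch model} of Bouhours and Giletti~\cite{BG1}:
\be\label{patch}
f(z,y,s)=\begin{cases}-s,& z<0,\\ g(s),& z\geq0.\end{cases}
\ee
Here $g\in C^{1,r}_{loc}$, with $0<r<1$, satisfies
$$g(0)=g(1)=0,\quad g>0\text{ in }(0,1),\quad g<0\text{ in }(1,\infty),\quad g'(1)<0<a:=g'(0).$$
More generally, we allow any measurable $f$ with the following properties.
\begin{enumerate}
\item[(H1)] $f(x,0)=0$, and for each $M$ the functions $f(x,\cdot)$ are uniformly bounded in $C^{1,r}([0,M])$.
\item[(H2)] $f(x,s)\leq-\rho s$ for $z<0$, where $\rho>0$, and $f(x,s)\leq g(s)$ for $z\geq0$. Moreover $f(z,y,\cdot)\to g$ in $C^1_{loc}$ as $z\to+\infty$, uniformly in $y$.
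\item[(H3)] $f(z,y,s)$ is nondecreasing in $z$ for each $s\in[0,1]$.
\end{enumerate}
For the converse statements, and only where we say so, we also assume:
\begin{enumerate}
\item[(H4)] $\partial_sf(z,y,0)\to a$ exponentially fast as $z\to+\infty$, uniformly in $y$.
\end{enumerate}
The two-patch model satisfies all four conditions.

The unknown $u$ is the density of a population whose favourable zone is pushed in the direction $e$ by a changing climate. We do not impose the KPP inequality $g(s)\leq as$, so a weak Allee effect is permitted. Under that inequality, the survival of a compactly supported population depends on $c$ and not on its size; see \cite{BDNZ,Li} and the survey~\cite{LWY}.

Bouhours and Giletti~\cite{BG1} found that this is no longer so with a weak Allee effect. For \eqref{patch} with $N=1$ and compactly supported data, they exhibited a range of speeds where the outcome depends on $u_0$, and proved that the transition is sharp in $u_0$ and in $c$. Their later paper~\cite{BG2} is the closest work to ours. It treats general monotone environments, which satisfy (H1)--(H3) on any bounded range of densities after a translation. It obtains the speed ranges and the threshold speed in $\R^N$, for data whose support is bounded to the right, and it locates the speed ranges for data $u_0\sim Ae^{-\alpha z}$. However, sharpness with respect to the datum \cite[Theorem~1.7]{BG2} is proved only in cylinders with bounded cross section. It also requires continuous, compactly supported data, strictly ordered on the support of the smaller one. The whole space is left aside, and the authors expect that the strong ordering is unnecessary. We remove both restrictions, and replace compact support by an optimal condition on the tail.

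For homogeneous equations, sharp thresholds are due to Zlato\v s~\cite{Z} and Du and Matano~\cite{DM} on the line, and to Pol\'a\v cik~\cite{P} for compactly supported data in $\R^N$. Data without compact support are treated in~\cite{MZ} under radial symmetry, and in~\cite{Re} for a class of power-type nonlinearities. As in~\cite{P}, we draw instability from a spatial derivative of the solution. Our argument is a variant of the sliding method~\cite{BN}, and does not require the solution to be symmetric or localized in $y$.

From now on we work in the moving frame, where the equation becomes
\be\label{eq}
\partial_tu-\Delta u-c\,\partial_zu=f(x,u).
\ee
Solutions are bounded and belong to $W^{2,1}_{p,loc}$ for all finite $p$ and positive times. Differential inequalities are meant weakly. We freely use the comparison principle, interior estimates and the Harnack inequality~\cite{Lie}.

\subsubsection*{Notation}

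Let $c_0=2\sqrt a$, and let $c^*\geq c_0$ be the minimal speed of travelling waves of $\partial_tu=\partial_{zz}u+g(u)$. For $c\geq c_0$ we set
$$\kappa=\sqrt{c^2-4a},\qquad\lambda=\lambda(c)=\frac{c-\kappa}2,\qquad
\Lambda_c(z)=\begin{cases}e^{-\lambda z},&c>c_0,\\ ze^{-\lambda z},&c=c_0.\end{cases}$$
We write $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S_t\phi(x)=(\Gamma_t*\phi)(x+cte)$, as well as
$$b(z)=a\one_{\{z\geq0\}},\qquad \cL=\Delta+c\,\partial_z+b.$$
The constant $M\geq1$ bounds the data under consideration, and hence the solutions. The constant $K$ bounds the $C^{1,r}([0,2M])$ norms of $g$ and $f(x,\cdot)$. Thus
\be\label{fbound}
f(x,s)\leq bs+Ks^{1+r}\one_{\{z\geq0\}}\quad(s\geq0),\qquad \partial_sf(x,s)\leq b+Ks^r\quad(0\leq s\leq M).
\ee
By comparison, $\limsup_{t\to\infty}\|u(t)\|_\infty\leq1$, and any two solutions satisfy
\be\label{heat}
e^{-Kt}S_tu_0\leq u(t)\leq e^{Kt}S_tu_0,\qquad |u(t)-\tilde u(t)|\leq e^{Kt}S_t|u_0-\tilde u_0|.
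\ee
If $\mu_c>0$ solves $\mu_c^2+c\mu_c=\rho$, comparison also gives
\be\label{left}
u(t,x)\leq M\big(e^{\mu_cz}+e^{-\rho t}\big).
\ee
By Duhamel's formula, $u(t)$ depends continuously on $c$ in $L^\infty$.

A \emph{limit solution} of $u$ is a locally uniform limit $U$ of $u(t+t_n,z,y+y_n)$, where $t_n\to\infty$ and the $y_n$ are arbitrary. Every such sequence has a subsequence which converges together with its spatial gradient. We may also assume that $f(z,y+y_n,s)$ and its $s$-derivative converge weakly-$*$ for every $s$. Then $0\leq U\leq1$ solves \eqref{eq} on $\R\times\R^N$, with a nonlinearity $\tilde f$ satisfying (H1)--(H3) with the same constants. The set of limit solutions is closed, and invariant under translations in $t$ and $y$.

\subsection{Main results}

\begin{Def}\label{def}
For a solution $u$ of \eqref{eq}, we speak of
\begin{itemize}
\item \textbf{extinction} if $\|u(t)\|_\infty\to0$ as $t\to\infty$;
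\item \textbf{grounding} if $\liminf_{t\to\infty}\|u(t)\|_\infty>0$, and $u\to0$ as $z\to+\infty$ uniformly in $t\geq1$ and $y$;
\item \textbf{spreading} if $\liminf_{t\to\infty}u(t,z,y)$ tends to $1$ as $z\to+\infty$, uniformly in $y$.
\end{itemize}
\end{Def}

In the two-patch model, spreading is equivalent to convergence to the invasion state, as in~\cite{BG1}; see Remark~\ref{rk:inv}. The stronger meaning of grounding used in~\cite{BG1} is recovered in Theorem~\ref{th:conv}.

For $c\geq c_0$, we measure the tail of $u_0$ by
\be\label{flux}
m(t)=\sup_{y}\ \frac{e^{at}}t\int_{\{z'>0\}}z'\,\Gamma_t\big((ct,y)-x'\big)\,u_0(x')\,dx',\qquad \ell_c(u_0)=\limsup_{t\to\infty}m(t).
\ee
The number $m(t)$ is the largest flux through the edge of the habitat, for a population that grows at rate $a$ and is killed at the edge. We will see that $\ell_c(u_0)=0$ if $u_0=o(\Lambda_c)$ as $z\to+\infty$, and that $0<\ell_c(u_0)<\infty$ if $u_0\sim A\Lambda_c$ with $A>0$, both uniformly in $y$. Averaged conditions on the tail go back to Bramson~\cite{Br} for the homogeneous KPP equation, where comparison with a linear Dirichlet problem is also classical~\cite{HNRR}.

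\begin{Th}\label{th:regime}
Let $u_0\not\equiv0$.
\begin{enumerate}[(i)]
\item If $0\leq c<c_0$, the solution spreads.
\item Let $c_0\leq c<c^*$.
\begin{enumerate}[(a)]
\item If $\ell_c(u_0)=0$, then extinction, grounding or spreading occurs. The datum $\sigma u_0$ leads to extinction for small $\sigma>0$.
\item If $0<\ell_c(u_0)<\infty$, then $\sigma u_0$ does not lead to spreading for small $\sigma>0$. Under {\rm(H4)}, it leads to extinction for no $\sigma>0$.
\item If $\ell_c(u_0)=\infty$ and {\rm(H4)} holds, the solution spreads.
\end{enumerate}
\item If $c>c^*$, extinction occurs when $\ell_c(u_0)=0$. Under {\rm(H4)}, it occurs only then.
\end{enumerate}
\end{Th}

Part $(i)$ is known~\cite{BG1,BG2} and is included for completeness. Parts $(b)$ and $(c)$ show that a transition from extinction to spreading can be expected only when $\ell_c(u_0)=0$. Our main theorem says that this condition is enough.

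We write $u_0\prec\hat u_0$ if $u_0\leq\hat u_0$ and, for every sequence $(y_n)$,
$$(\hat u_0-u_0)(\cdot,\cdot+y_n)\to0\text{ in }L^1_{loc}\quad\Longrightarrow\quad u_0(\cdot,\cdot+y_n)\to0\text{ in }L^1_{loc}.$$
If $N=1$, or if $u_0(z,y)\to0$ as $|y|\to\infty$ for each $z$, this holds as soon as $u_0\leq\hat u_0$ and $u_0\not\equiv\hat u_0$. For any $u_0$, it holds when $\hat u_0\geq(1+\eps)u_0$ with $\eps>0$. A family of data is called \emph{continuous} if it is continuous for each of the seminorms $\sup_y\|\cdot\|_{L^1(B_R(0,y))}$, $R>0$. Continuity in $L^1$ or in $L^\infty$ is sufficient.

\begin{Th}\label{th:sharp}
Let $N\geq1$ and $c_0\leq c<c^*$.
\begin{enumerate}[(i)]
\item If $\ell_c(u_0)=0$ and $u_0\prec\hat u_0$, then $u_0$ leads to extinction or $\hat u_0$ leads to spreading.
\item Let $(u_{0,\sigma})_{\sigma>0}$ be increasing for $\prec$, with $\ell_c(u_{0,\sigma})=0$ for all $\sigma$. There is $\sigma^*\in[0,\infty]$ such that extinction occurs for $\sigma<\sigma^*$ and spreading for $\sigma>\sigma^*$. If the family is continuous and $0<\sigma^*<\infty$, grounding occurs at $\sigma^*$.
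\end{enumerate}
\end{Th}

In particular, the threshold is sharp for every strictly ordered family of compactly supported data in $\R^N$. For data which do not decay in $y$, the relation $\prec$ cannot be replaced by strict ordering; see Proposition~\ref{prop:ex}.

We next fix the datum and let the speed vary. Here $f$ must be monotone in $z$ on the whole range of the solution. This is assumed in~\cite{BG2} and used in the proof of \cite[Theorem~1.4]{BG1}. It follows from (H3) if $u_0\leq1$.

\begin{Th}\label{th:speed}
Let $u_0\not\equiv0$, and let $f$ be nondecreasing in $z$ for all $s\in[0,M]$. There is $c(u_0)\in[c_0,c^*]$ with the following properties.
\begin{enumerate}[(i)]
\item Spreading occurs for $c<c(u_0)$.
\item If $c(u_0)<c^*$, extinction occurs for all $c>c(u_0)$, and spreading does not occur at $c(u_0)$.
\item If $c(u_0)>c_0$ and $u_0\leq Ce^{-\mu z}$ for some $\mu>\lambda(c(u_0))$, extinction does not occur at $c(u_0)$. If moreover $c(u_0)<c^*$, grounding occurs at that speed.
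\end{enumerate}
\end{Th}

For compactly supported data, extinction at all speeds $c\geq c^*$ is known~\cite{BG1,BG2}, so that $(iii)$ excludes $c(u_0)=c^*>c_0$.

Our last result describes grounded solutions. A \emph{critical ground state} is a positive stationary solution $p$ such that $p\to0$ as $|x|\to\infty$ and $\sup_yp=o(\Lambda_c)$ as $z\to+\infty$. We will use the following classification for the two-patch model with $N=1$, from \cite[Theorem~2.1 and Proposition~2.3]{BG1}.
\begin{enumerate}
\item[(S)] Exactly one positive bounded stationary solution does not tend to $0$ at $+\infty$; it is the invasion state $p_+$. If $c_0\leq c<c^*$, exactly one positive bounded stationary solution is $o(\Lambda_c)$ at $+\infty$; it is the critical ground state $p^*$.
\end{enumerate}

\begin{Th}\label{th:conv}
In the two-patch model, let $c_0\leq c<c^*$ and suppose that grounding occurs.
\begin{enumerate}[(i)]
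\item If $N=1$ and $\ell_c(u_0)=0$, then $u(t)\to p^*$ uniformly.
\item If $N\geq2$ and $u_0$ has compact support, then $u\to0$ as $|x|\to\infty$, uniformly in $t$. The orbit $\{u(t)\}_{t\geq1}$ is relatively compact in $L^\infty$, and all its limit points as $t\to\infty$ are critical ground states.
\item If in addition to (ii) we have $c>c_0$ and $g$ is real analytic near $[0,1]$, then $u(t)$ converges uniformly to one critical ground state.
\end{enumerate}
\end{Th}

\begin{Rk}
Two questions are not settled here. For $N\geq2$, we do not prove that the limit is a single state when $c=c_0$ or when $g$ is not analytic. At the speed $c=c^*$, Proposition~\ref{prop:tail} shows that $\ell_c(u_0)=0$ is still necessary for extinction under (H4), but we do not claim that it is sufficient.
\end{Rk}

\noindent\textbf{\underline{Organisation of the paper}}
\medskip

Section~\ref{sec:stat} builds stationary barriers. Section~\ref{sec:exp} compares solutions that do not spread with a linear problem. Theorem~\ref{th:regime} is proved in Section~\ref{sec:regime}, Theorems~\ref{th:sharp} and~\ref{th:speed} in Section~\ref{sec:sharp}, and Theorem~\ref{th:conv} in Section~\ref{sec:conv}. The Appendix contains the gradient inequality used in the analytic case.

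\section{Stationary sub- and supersolutions in the moving frame}\label{sec:stat}

\subsection{A criterion for spreading}

Let $H=\{z\geq0\}$. We call $\varphi$ a \emph{seed} if it is Lipschitz and compactly supported, $0\leq\varphi<1$, $\varphi\not\equiv0$, and $\varphi(\cdot-x_0)$ is a stationary subsolution of \eqref{eq} for every $x_0\in H$.

\begin{Lemma}\label{lem:seed}
Let $0\leq c<c^*$. There is a function which is a seed for all speeds close to $c$. For any seed $\varphi$, a solution spreads if and only if $u(t_0)>\varphi(\cdot-x_0)$ in $\R^N$ for some $t_0>0$ and $x_0\in H$.

Consequently, spreading persists under small changes of $c$, and under changes of $u_0$ that are bounded and small in $L^1_{loc}$.
\end{Lemma}

\begin{proof}
Fix $c'\in(c,c^*)$. By \cite[Section~4]{AW}, there are $\theta\in(0,1)$, $d>0$ and a solution of $\zeta''+c'\zeta'+g(\zeta)=0$ such that $\zeta(0)=\theta$, $\zeta'(0)=0$, $\zeta(d)=0$ and $\zeta'<0$ on $(0,d]$. By continuous dependence, we may take such a $\zeta$ with $g(s)-\delta s$ in place of $g(s)$, where $\delta>0$ is small and $g(\theta)>\delta\theta$. Extend $\zeta$ by $\theta$ on the left and by $0$ on the right. By (H2), the function $\zeta(|x-Le|-R)$ is a seed if $c+(N-1)/R<c'$ and $L$ is large.

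The condition is necessary, by the definition of spreading and equicontinuity. Conversely, the solution starting from $\varphi(\cdot-x_0)$ increases to a stationary solution $0<p\leq1$. The set of $x_1\in H$ such that $p\geq\varphi(\cdot-x_1)$ is nonempty and closed. It is open by the strong maximum principle, so it equals $H$. Hence $p\geq\max\varphi$ for all large $z$. Any limit of $p(\cdot+x_n)$ with $z_n\to+\infty$ solves the homogeneous equation and takes values in $[\max\varphi,1]$. By comparison with the ODE $\dot s=g(s)$, it equals $1$. Thus $p\to1$ as $z\to+\infty$, uniformly in $y$. Since $p\leq\liminf_{t\to\infty}u\leq1$, the solution spreads.

The last assertion follows from continuous dependence, because $\varphi$ has compact support.
\end{proof}

\begin{Rk}\label{rk:inv}
In the two-patch model, each $y$-translate of $p$ is a stationary solution above $\varphi(\cdot-x_0)$, hence above $p$. So $p$ is independent of $y$, and $p=p_+$ by (S). The solution starting from the constant $M$ decreases to $p_+$, again by (S). Spreading therefore means that $u(t)\to p_+$ locally uniformly.
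\end{Rk}

\subsection{Two weights and a maximum principle}

Let $c\geq c_0$. Take $(\beta_1,\beta_2)=(-2,-1)$ if $c>c_0$, and $(\beta_1,\beta_2)=(\frac14,\frac12)$ if $c=c_0$. For $D$ large, define
$$W_i(z)=\begin{cases}e^{-\lambda z/2},&z<0,\\(1+z/D)^{\beta_i}e^{-\lambda z},&z\geq0.\end{cases}$$
Then $\cL W_i/W_i=\lambda^2/4-c\lambda/2<0$ for $z<0$, and
$$\frac{\cL W_i}{W_i}=\frac{\beta_i(\beta_i-1)}{(D+z)^2}+\frac{\kappa\beta_i}{D+z}\qquad\text{for }z>0.$$
The jump of $W_i'$ at $0$ is $-\lambda/2+\beta_i/D$. We can therefore fix $D$ large and $q_0>0$ small so that
\be\label{W}
\cL W_i\leq-2qW_i-q_0\,\delta_{\{z=0\}},\qquad q(z):=q_0(1+z_+)^{-2}.
\ee
Note that $W_1=o(W_2)$ and $W_2=o(\Lambda_c)$ as $z\to+\infty$.

\begin{Lemma}\label{lem:mp}
Let $\psi$ be continuous on $(-\infty,T)\times\R^N$, with $\psi\leq C\min(1,W_1)$. If $\partial_t\psi\leq\cL\psi+q\psi$ in $\{\psi>0\}$, then $\psi\leq0$.
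\end{Lemma}

\begin{proof}
Suppose that $k=\sup\psi/W_2>0$. Since $\min(1,W_1)/W_2\to0$ as $|z|\to\infty$, the number $k$ is finite, and $\psi\leq kW_2/2$ for $|z|\geq Z$ if $Z$ is large. For any $t_0<T$, by \eqref{W}, the function
$$k\Big(\frac12+e^{-q(Z)(t-t_0)}\Big)W_2$$
is a positive supersolution of $\partial_t-\cL-q$ in $\{t>t_0,\ |z|<Z\}$. It lies above $\psi$ on the parabolic boundary, hence inside. Letting $t_0\to-\infty$ gives $\psi\leq kW_2/2$ everywhere, a contradiction.
\end{proof}

\section{Exponential bounds in the moving frame}\label{sec:exp}

\subsection{Confined solutions}

We say that $u$ is \emph{confined} if there are $C_0,\eta>0$ such that
\be\label{conf}
u(t,x)\leq C_0e^{-\eta z}\qquad\text{for }t\geq1,\ x\in\R^N.
\ee
A confined solution does not spread. By \eqref{left}, for each $\eps>0$ the set $\{u(t)\geq\eps\}$ stays in a fixed strip $\{|z|\leq Z\}$ for large $t$. In particular, a confined solution whose limit solutions all vanish goes extinct.

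\begin{Lemma}\label{lem:conf}
If $\sup_yu(t,z,y)\to0$ as $\min(t,z)\to\infty$, then $u$ is confined. This is the case if $u$ goes extinct, and also if $c<c^*$ and $u$ does not spread.
\end{Lemma}

\begin{proof}
By (H2), there is $Z\geq1$ such that $f(x,u)\geq2au/3$ for $t,z\geq Z$. Let $B_R$ be the ball whose principal Dirichlet eigenvalue is $a/3$, and let $\omega$ be the eigenfunction with $\max\omega=\omega(0)=1$. Take $t\geq Z$ and $x_0=(z_0,y_0)$ with $z_0\geq Z+R$. The Harnack inequality gives $u(t+1)\geq ku(t,x_0)$ on $B_R(x_0)$, where $k>0$ does not depend on $(t,x_0)$. By comparison in a moving ball,
$$u(t+1+\tau,x)\geq ku(t,x_0)\,e^{a\tau/3}\,\omega(x-x_0+c\tau e)\qquad\text{for }0\leq\tau\leq\frac{z_0-Z-R}{c+1}.$$
Since $u\leq M$, this proves \eqref{conf} for $t\geq Z$, with $\eta=a/(3c+3)$. For $1\leq t\leq Z$, the Harnack inequality gives $u(t,x)\leq Cu(Z+1,x)$.

Now let $c<c^*$, and suppose that $u(t_n,x_n)\geq\eps>0$ with $t_n,z_n\to\infty$. A subsequence of $u(\cdot+t_n,\cdot+x_n)$ converges to a positive solution $\tilde u$ of the homogeneous equation. By the hair-trigger effect~\cite{AW}, $\tilde u(t,x-cte)\to1$ locally uniformly. Hence, for a seed $\varphi$, some $T>0$ and all large $n$, we have $u(t_n+T)>\varphi(\cdot-x_n+cTe)$. By Lemma~\ref{lem:seed}, $u$ spreads.
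\end{proof}

\subsection{The linear problem}

In the rest of this section, $c\geq c_0$. The \emph{linear solution} with datum $u_0$ is the solution $v$ of $\partial_tv=\cL v$ in $\{z>0\}$ with zero boundary values, extended by $0$ for $z\leq0$. The method of images gives, for $z>0$,
\be\label{v}
\begin{aligned}
v(t,x)&=e^{at}\int_{\{z'>0\}}\Gamma_t(x+cte-x')\big(1-e^{-zz'/t}\big)u_0(x')\,dx'\\
&=e^{-\lambda z}\int_{\{z'>0\}}\Gamma_t(x+\kappa te-x')\big(1-e^{-zz'/t}\big)e^{\lambda z'}u_0(x')\,dx'.
\end{aligned}
\ee
Therefore
\be\label{m}
m(t)=\sup_y\partial_zv(t,0^+,y)=\sup_y\frac1t\int_{\{z'>0\}}z'\,\Gamma_t\big((\kappa t,y)-x'\big)e^{\lambda z'}u_0(x')\,dx'.
\ee
The function $m$ is locally bounded on $[1,\infty)$, and it is monotone and subadditive in $u_0$. It is $O(1/t)$ if the support of $u_0$ is bounded to the right. If $u_0=\Lambda_c$ on $H$, it tends to $\kappa$ when $c>c_0$ and equals $1$ when $c=c_0$. This justifies the examples given after \eqref{flux}.

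We put $\bar m(t)=\sup_{t'\geq t}m(t')$, so that $\ell_c(u_0)<\infty$ if and only if $\bar m(1)<\infty$.

For $z\geq0$ we have $(z+c-z')^2\geq z^2+z'^2$ when $z'<0$, and $(z+c-z')^2+4zz'\geq z^2+(c-z')^2$ when $z'>0$. Hence \eqref{heat} and \eqref{v} give
\be\label{time1}
e^{-K-a}v(1)\leq u(1)\leq e^Kv(1)+C\|u_0\|_\infty e^{-z_+^2/4}.
\ee

\begin{Lemma}\label{lem:lin}
There is $C$, independent of $u_0$, such that $v(t,x)\leq C\bar m(t)(1+z)^{N+3}e^{-\lambda z}$ for $t\geq1$ and $z>0$.
\end{Lemma}

\begin{proof}
Let $s=z/\kappa$ if $\kappa>0$, and $s=z^2$ if $\kappa=0$. In both cases $(z-\kappa s)^2/s\leq1$. By the Cauchy--Schwarz inequality,
$$\frac{(z'-\kappa(t+s))^2}{t+s}\leq\frac{(z'-z-\kappa t)^2}t+1.$$
It follows that
$$\Gamma_t(x+\kappa te-x')\leq e^{1/4}(1+s/t)^{N/2}\,\Gamma_{t+s}\big((\kappa(t+s),y)-x'\big).$$
Using $1-e^{-zz'/t}\leq zz'/t$ in \eqref{v}, we get $v\leq e^{1/4}z(1+s/t)^{N/2+1}e^{-\lambda z}m(t+s)$.
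\end{proof}

\subsection{The tail of a confined solution}

\begin{Prop}\label{prop:tail}
Let $u$ be confined.
\begin{enumerate}[(i)]
\item If $\ell_c(u_0)<\infty$, then $u\leq e^Kv+CW_1$ for $t\geq1$. If $\ell_c(u_0)=0$, every limit solution satisfies $U\leq CW_1$.
\item Under {\rm(H4)}, we have $\ell_c(u_0)<\infty$. If moreover $u$ goes extinct, then $\ell_c(u_0)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{conf}, there is a function $\gamma(z)=Ce^{-\eta'z}$, with $\eta'>0$, such that $\partial_tu\leq\cL u+\gamma u$ for $t\geq1$ and $z>0$. Under (H4) we may also assume that $\partial_tu\geq\cL u-\gamma u$ there.

$(i)$ Choose $Z>0$ with $\gamma\leq q$ for $z\geq Z$. By Lemma~\ref{lem:lin}, $\gamma v/(qW_1)$ is bounded for $t\geq1$, $z\geq0$. So, for large $C$, the function $e^Kv+CW_1$ is a supersolution of $\partial_t-\cL-\gamma$ in $\{t>1,\ z>Z\}$. For large $C$ it also lies above $u$ when $z\leq Z$ and, by \eqref{time1}, when $t=1$. This gives the first claim. The second then follows from Lemma~\ref{lem:lin}.

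$(ii)$ Let $\tilde v$ be a linear solution whose datum is at most $\theta u_0$ and whose flux \eqref{m} is at most $1$ on $[1,\infty)$. By Lemma~\ref{lem:lin}, $\gamma\tilde v\leq C_1qW_1$ for $t\geq1$, where $C_1$ depends neither on $\tilde v$ nor on $\theta$. Thus $\tilde v-C_1W_1$ is a subsolution of $\partial_t-\cL+\gamma$ in $\{z>0\}$, and it is negative at $z=0$. By \eqref{time1} and comparison,
\be\label{lower}
\tilde v\leq\theta e^{K+a}u+C_1W_1\qquad\text{for }t\geq1.
\ee

Suppose that $\ell_c(u_0)=\infty$. Let $M_n$ be the supremum over $[1,\infty)$ of the flux of $u_0\one_{\{z\leq n\}}$. It is finite, and $M_n\to\infty$ by monotone convergence. Let $\theta_n=1/M_n$, and let $v_n$ be the linear solution with datum $\theta_nu_0\one_{\{z\leq n\}}$. Choose $t_n\geq1$ and $y_n$ such that $\partial_zv_n(t_n,0^+,y_n)\geq1/2$. Since $m$ is locally bounded, $t_n\to\infty$.

Suppose instead that $0<\ell_c(u_0)<\infty$ and $u$ goes extinct. Take $\theta_n=1/\bar m(1)$ and $v_n=\theta_nv$. Choose $t_n\to\infty$ and $y_n$ so that $\partial_zv_n(t_n,0^+,y_n)$ stays away from $0$.

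In both cases, Lemma~\ref{lem:lin} and boundary estimates show that a subsequence of $v_n(t+t_n,z,y+y_n)$ converges to a bounded entire solution $v_\infty\geq0$ of the linear Dirichlet problem, with $\partial_zv_\infty(0,0^+,0)>0$. In both cases the first term on the right of \eqref{lower} vanishes in the limit, so $v_\infty\leq C_1W_1$. Lemma~\ref{lem:mp} gives $v_\infty\equiv0$, a contradiction.
\end{proof}

\section{Large-time behaviour: the role of the tail}\label{sec:regime}

This section proves Theorem~\ref{th:regime}.

\subsection{The range $0\leq c<c_0$}

Let $\omega$ be the principal Dirichlet eigenfunction of a ball whose eigenvalue is less than $a-c^2/4$, extended by $0$. By (H2), if $L$ is large, then $\eps e^{-cz/2}\omega(x-Le)$ is a seed for all small $\eps>0$. It lies below $u(1)$ for small $\eps$, and Lemma~\ref{lem:seed} applies.

\subsection{The range $c_0\leq c<c^*$}

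\begin{Lemma}\label{lem:bar}
There are $\eps_1,\eps_2>0$ such that, for any linear solution $v$ with $\bar m(1)<\infty$, the function $\bar u=v+\eps_1W_2$ has the following properties.
\begin{enumerate}[(i)]
\item It is a supersolution of \eqref{eq} in $\{t\geq1,\ z\geq Z\}$ for large $Z$.
\item It is a supersolution of \eqref{eq} in $[T,\infty)\times\R^N$ if $T\geq1$ and $\bar m(T)\leq\eps_2$.
\item Suppose that $\bar m(t)\to0$. If a solution $u$ satisfies $\ell_c(u_0)=0$ and $u\leq\bar u$ for large $t$, it goes extinct.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{W} and \eqref{m},
$$(\partial_t-\cL)\bar u\geq2\eps_1qW_2+\big(\eps_1q_0-m(t)\big)\delta_{\{z=0\}}.$$
Fix $\eps_1$ so that $2K(\eps_1W_2)^r\leq q$ for $z\geq0$. By Lemma~\ref{lem:lin}, for $t\geq1$ and $z\geq0$,
$$K\bar u^{1+r}\leq2K(\eps_1W_2)^{1+r}+2Kv^{1+r}\leq\big(\eps_1+C\bar m(t)^{1+r}e^{-r\lambda z/2}\big)qW_2.$$
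Together with \eqref{fbound}, this proves $(i)$ and $(ii)$.

In $(iii)$, $u$ is confined by Lemmas~\ref{lem:conf} and~\ref{lem:lin}. Any limit solution satisfies $U\leq\eps_1W_2$, so $\partial_tU\leq\cL U+qU$. Also $U\leq C\min(1,W_1)$ by Proposition~\ref{prop:tail}. Lemma~\ref{lem:mp} gives $U\equiv0$.
\end{proof}

The next lemma shows that extinction can be detected in finite time. Let
$$\Sigma_{Z,T}=\{1\leq t\leq T,\ z=Z\}\cup\{t=T,\ |z|\leq Z\}.$$

\begin{Lemma}\label{lem:ext}
Let $\ell_c(\bar u_0)=0$, and let $v$ be the linear solution with datum $e^K\bar u_0$. There are $Z_0,T_0$ such that the following holds for all $u_0\leq\bar u_0$.
\begin{enumerate}[(i)]
\item If $u\leq v+\eps_1W_2$ on $\Sigma_{Z,T}$ for some $Z\geq Z_0$ and $T\geq T_0$, then $u$ goes extinct.
\item If $u$ is confined, then for each sufficiently large $Z$ there is $\delta>0$ such that $u\leq v+\frac12\eps_1W_2$ on $\Sigma_{Z,T}$ whenever $T\geq1$ and $\|u(T)\|_\infty\leq\delta$.
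\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $T_0\geq1$ with $\bar m(T_0)\leq\eps_2$. Choose $Z_0$ so that Lemma~\ref{lem:bar}$(i)$ applies, the last term of \eqref{time1} is at most $\eps_1W_2$ for $z\geq Z_0$, and $\eps_1W_2\geq M$ for $z\leq-Z_0$. In $(i)$, comparison in $[1,T]\times\{z\geq Z\}$ then shows that $u(T)\leq v(T)+\eps_1W_2$ in all of $\R^N$. We conclude by Lemma~\ref{lem:bar}$(ii)$ and $(iii)$.

In $(ii)$, Proposition~\ref{prop:tail} gives $u\leq v+CW_1$. Take $Z$ so large that $CW_1(Z)\leq\frac12\eps_1W_2(Z)$, and set $\delta=\frac12\eps_1\min_{[-Z,Z]}W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regime}(ii)]
Let $\ell_c(u_0)=0$, and suppose that $u$ neither spreads nor is grounded. It is confined by Lemma~\ref{lem:conf}, so $\liminf\|u(t)\|_\infty=0$. Lemma~\ref{lem:ext} shows that it goes extinct.

Let $\ell_c(u_0)<\infty$, and let $v$ be the linear solution with datum $\sigma e^Ku_0$. For small $\sigma$, Lemma~\ref{lem:bar}$(ii)$ applies with $T=1$. By \eqref{time1}, the solution starting from $\sigma u_0$ then lies below $v+\eps_1W_2$ for all $t\geq1$, if $\sigma$ is small. So it does not spread, and by Lemma~\ref{lem:bar}$(iii)$ it goes extinct if $\ell_c(u_0)=0$.

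The assertions under (H4) follow from Lemma~\ref{lem:conf} and Proposition~\ref{prop:tail}$(ii)$.
\end{proof}

\subsection{The range $c>c^*$}

Necessity again follows from Lemma~\ref{lem:conf} and Proposition~\ref{prop:tail}$(ii)$. Conversely, let $\ell_c(u_0)=0$. Choose $c^*<c'<c''<c$ so that $\lambda':=\lambda(c')$ satisfies $\nu:=\lambda'/(1+r)<\lambda$. Let $V$ be a travelling wave with speed $c'$. Classically \cite{AW,U}, $V'<0$, $V(-\infty)=1$, and both $V$ and $|V'|$ are comparable to $e^{-\lambda'\xi}$ as $\xi\to+\infty$.

For small $\eps>0$, we claim that
\be\label{wave}
g(V(\xi)+s)-g(V(\xi))-as\leq(c''-c')|V'(\xi)|\qquad\text{if }0\leq s\leq\eps\big(e^{-\lambda'\xi}+e^{-\nu\xi}\big).
\ee
For $\xi\leq-\xi_0$ with $\xi_0$ large, the left side is nonpositive for all $s\geq0$, since $g$ decreases near $1$ and is negative beyond. For $\xi\geq-\xi_0$, it is at most $Ks(V+s)^r\leq C\eps e^{-\lambda'\xi}$. This proves the claim.

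Put $\bar V=V+\eps e^{-\lambda'\xi}$. By Lemma~\ref{lem:lin}, $e^Kv\leq\eps e^{-\nu(z-X)}$ for $t\geq1$ if $X$ is large. By \eqref{wave}, $\bar V(z-X)+e^Kv$ is then a supersolution of \eqref{eq} in $\{t\geq1,\ z>0\}$. For large $X$ it lies above $u$ when $z\leq0$ and, by \eqref{time1}, when $t=1$. So $u$ is confined, and every limit solution satisfies $U\leq\bar V(z-X)$ at all times.

Inequality \eqref{wave} also gives $\bar V''+c''\bar V'+g(\bar V)\leq0$ on $\R$. Since $U\leq1$, it is a subsolution of the homogeneous equation. Hence
$$U(t,x)\leq\bar V\big(z-X+(c-c'')(t-t_0)\big)\qquad\text{for all }t_0<t.$$
Letting $t_0\to-\infty$ gives $U\equiv0$. This completes the proof of Theorem~\ref{th:regime}.

\section{Sharp transitions}\label{sec:sharp}

\subsection{Instability of confined solutions}

In this subsection, $c\geq c_0$, $\ell_c(u_0)=0$, and $u$ satisfies \eqref{conf}. We fix $\eps>0$ so small that
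\be\label{eps}
K\min\big(\eps,C_0e^{-\eta z}\big)^r\leq q(z)\qquad\text{for all }z.
\ee
Where the solution is at most $\eps$, the linearized equation obeys Lemma~\ref{lem:mp}. This lets us compare a positive solution of that equation with $-\partial_zU$ by looking only at the set $\{U>\eps\}$.

\begin{Lemma}\label{lem:liou}
Let $U$ be a limit solution of $u$, with nonlinearity $\tilde f$. Suppose that $\Phi\geq0$ solves
\be\label{linU}
\partial_t\Phi-\Delta\Phi-c\,\partial_z\Phi=\partial_s\tilde f(x,U)\Phi\qquad\text{for }t<0,
\ee
and that $\Phi\geq1$ on $A=\{t<0,\ U>\eps\}$. Then $U\equiv0$.
\end{Lemma}

\begin{proof}
Let $\psi=-\partial_zU$. Proposition~\ref{prop:tail} and interior gradient estimates give $|\psi|\leq C\min(1,W_1)$. For $h>0$, the function $U(t,x-he)$ is a subsolution of the equation of $U$, by (H3). Subtracting the equation of $U$, dividing by $h$ and letting $h\to0$, we see that $\psi$ is a subsolution of \eqref{linU}.

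Let $k=\sup_A\psi_+/\Phi$, with $k=0$ if $A$ is empty. This number is finite. Wherever $\psi-k\Phi>0$ we have $U\leq\eps$, and so $\partial_s\tilde f(x,U)\leq b+q$ by \eqref{fbound} and \eqref{eps}. Lemma~\ref{lem:mp} yields
$$G:=k\Phi-\psi\geq0\qquad\text{for all }t<0,\ x\in\R^N.$$
If $k=0$, then $U$ is nondecreasing in $z$ for $t<0$. It tends to $0$ as $z\to+\infty$, so $U\equiv0$.

Suppose that $k>0$. Take $(t_n,x_n)\in A$ along which $\psi/\Phi\to k$. Since $\psi$ is bounded, $G(t_n,x_n)\to0$. By \eqref{left} and \eqref{conf}, the $z_n$ are bounded. Now $G$ is a nonnegative supersolution of \eqref{linU}, and $G\geq(\partial_zU)_+$. Therefore
$$e^{-K}S_1\big[(\partial_zU)_+(t_n-1)\big](x_n)\leq G(t_n,x_n)\to0.$$
It follows that any $C^1_{loc}$ limit of $U(t_n-1,z,y+y_n)$ is nonincreasing in $z$. Such a limit lies between $0$ and $Me^{\mu_cz}$, so it vanishes. By \eqref{heat}, $U(t_n,x_n)\to0$. This contradicts $(t_n,x_n)\in A$.
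\end{proof}

Fix $T_1\geq1$ with $Me^{-\rho T_1}\leq\eps/2$. We call a point $(t,x)$ \emph{active} if $t\geq T_1$ and $u(t,x)\geq\eps$. By \eqref{left} and \eqref{conf}, $z$ is bounded on the set of active points.

\begin{Prop}\label{prop:inst}
Let $\phi>0$ solve $\partial_t\phi-\Delta\phi-c\,\partial_z\phi=\partial_sf(x,u)\phi$. Assume that, for every $T$,
$$J(T):=\inf\{\phi(t,x):\ (t,x)\text{ active},\ t\leq T\}>0.$$
Then $\phi(t_n,x_n)\to\infty$ for every sequence of active points with $t_n\to\infty$.
\end{Prop}

\begin{proof}
Suppose not. We first find active points with $t_n\to\infty$ and $\phi(t_n,x_n)\leq CJ(t_n)$. If $\inf J>0$, a subsequence of the given points will do. If $\inf J=0$, choose active points with $t_n\leq n$ and $\phi(t_n,x_n)\leq2J(n)\leq2J(t_n)$. Then $J(t_n)\leq\phi(t_n,x_n)\to0$, which forces $t_n\to\infty$.

By the Harnack inequality, the functions $\phi(t+t_n,z,y+y_n)/J(t_n)$ are locally bounded in $\{t<0\}$. Along a subsequence they converge to a solution $\Phi\geq0$ of \eqref{linU}, where $U$ is the limit solution along $(t_n,y_n)$. If $t<0$ and $U(t,z,y)>\eps$, then $(t+t_n,z,y+y_n)$ is active for large $n$, so $\Phi(t,z,y)\geq1$. Lemma~\ref{lem:liou} gives $U\equiv0$. But $U(0,z_\infty,0)\geq\eps$ for any limit point $z_\infty$ of $(z_n)$, a contradiction.
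\end{proof}

\subsection{Threshold in the initial datum}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
$(i)$ Suppose that $u$ does not go extinct and that $\hat u$ does not spread. By Lemma~\ref{lem:conf}, $\hat u$ satisfies \eqref{conf}. Choose $\eps>0$ satisfying \eqref{eps}, and points with $t_n\to\infty$ and $u(t_n,x_n)\geq\eps$.

Let $d=\min(\hat u_0-u_0,e^{-z^2})$. Since $u_0\not\equiv0$ and $u_0\prec\hat u_0$, we have $d\not\equiv0$. For $\theta\in[0,1]$, let $u^\theta$ be the solution with datum $u_0+\theta d$. Then $u\leq u^\theta\leq\hat u$ and $\ell_c(u_0+\theta d)=0$. By (H1), $\theta\mapsto u^\theta(t)$ is of class $C^1$ in $L^\infty$. Its derivative $\phi^\theta$ solves the equation linearized along $u^\theta$, with datum $d$. Hence $\phi^\theta(t)\geq e^{-Kt}S_td>0$.

We check the hypothesis of Proposition~\ref{prop:inst} for $u^\theta$ and $\phi^\theta$. If it fails, there are active points $(\tau_j,z_j',y_j')$, with $\tau_j$ bounded, at which $\phi^\theta\to0$. The $z_j'$ are bounded, so $d(\cdot,\cdot+y_j')\to0$ in $L^1_{loc}$. The same is true of $\hat u_0-u_0\leq Me^{z^2}d$, and then of $u_0$, by the definition of $\prec$. Now \eqref{heat} gives $u^\theta(\tau_j,z_j',y_j')\to0$, which is impossible at active points.

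The points $(t_n,x_n)$ are active for every $u^\theta$ when $n$ is large. Thus $\phi^\theta(t_n,x_n)\to\infty$ for every $\theta$. Fatou's lemma gives the contradiction
$$M\geq(u^1-u^0)(t_n,x_n)=\int_0^1\phi^\theta(t_n,x_n)\,d\theta\longrightarrow\infty.$$

$(ii)$ Let $\sigma^*$ be the infimum of the parameters for which spreading occurs, with $\inf\emptyset=\infty$. By comparison, spreading occurs for $\sigma>\sigma^*$. If $\sigma<\sigma^*$, we obtain extinction by applying $(i)$ to $u_{0,\sigma}$ and $u_{0,\sigma'}$, where $\sigma<\sigma'<\sigma^*$.

Let the family be continuous and $0<\sigma^*<\infty$. By Lemma~\ref{lem:seed}, spreading does not occur at $\sigma^*$. Suppose that extinction does, and apply Lemma~\ref{lem:ext} with $\bar u_0=u_{0,\sigma^*+1}$. We get $u_{\sigma^*}\leq v+\frac12\eps_1W_2$ on some $\Sigma_{Z,T}$ with $Z\geq Z_0$ and $T\geq T_0$. By \eqref{heat}, $u_\sigma\to u_{\sigma^*}$ uniformly on $\Sigma_{Z,T}$ as $\sigma\to\sigma^*$. So extinction occurs for some $\sigma>\sigma^*$, which is absurd. By Theorem~\ref{th:regime}$(ii)(a)$, grounding occurs at $\sigma^*$.
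\end{proof}

\begin{Rk}
The proof also applies in a cylinder with smooth bounded cross section and Neumann boundary conditions, for data such that $\sup_yu_0$ satisfies the one-dimensional condition $\ell_c=0$. Take the seeds, eigenfunctions and linear solutions to be those of dimension one, let $S_t$ be the Neumann semigroup, and omit all translations in $y$. For nontrivial data, $\prec$ then reduces to $u_0\leq\hat u_0$, $u_0\not\equiv\hat u_0$. This is the ordering expected to suffice after \cite[Theorem~1.7]{BG2}.
\end{Rk}

\begin{Prop}\label{prop:ex}
In the two-patch model with $N\geq2$ and $c_0\leq c<c^*$, there are two distinct ordered data, supported in a strip $\{|z|\leq R\}$, each of which leads neither to extinction nor to spreading.
\end{Prop}

\begin{proof}
For the family $\sigma\varphi$, where $\varphi$ is a seed, we have $0<\sigma^*\leq1$ by Theorem~\ref{th:regime} and Lemma~\ref{lem:seed}. So $\varphi_*=\sigma^*\varphi$ leads to a grounded solution $u_*$, while each $\varphi_j=(1-2^{-j})\varphi_*$ leads to extinction. We choose points $y_j$ inductively so that the functions $\varphi_j(z,y-y_j)$ have disjoint supports and all their partial sums lead to extinction.

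Use Lemma~\ref{lem:ext} with $\bar u_0=\one_{\{|z|\leq R\}}\geq\varphi_*$, for which $v$ does not depend on $y$. Suppose that $y_1,\dots,y_{n-1}$ have been chosen. The solutions starting from their partial sum and from $\varphi_n(z,y-y_n)$ both lie below $v+\frac12\eps_1W_2$ on a common set $\Sigma_{Z,T}$, with $Z\geq Z_0$ and $T\geq T_0$ independent of $y_n$. By \eqref{heat}, the solution starting from the $n$th partial sum exceeds the larger of the two by $o(1)$ as $|y_n|\to\infty$, uniformly for $1\leq t\leq T$. It therefore goes extinct if $|y_n|$ is large.

The infinite sum does not lead to spreading, by the last assertion of Lemma~\ref{lem:seed}. It does not lead to extinction either, since comparison with each term gives $\|u(t)\|_\infty\geq\|u_*(t)\|_\infty$. Both facts remain true when the first term is removed.
\end{proof}

\subsection{Threshold speed}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
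Write $u^c$ for the solution of \eqref{eq} with speed $c$. Let $c(u_0)$ be the infimum of the speeds in $[0,c^*)$ at which spreading fails, or $c^*$ if there are none. Then $(i)$ holds, and $c(u_0)\geq c_0$ by Theorem~\ref{th:regime}.

If $c=c(u_0)<c^*$, then $u^c$ does not spread, by Lemma~\ref{lem:seed}. So it is confined. For $c'>c$, comparison in the fixed frame, as in~\cite{BG1}, gives
$$u^{c'}(t,z,y)\leq u^c\big(t,z+(c'-c)t,y\big)\leq C_0e^{-\eta(z+(c'-c)t)}\qquad(t\geq1).$$
Together with \eqref{left}, this proves $(ii)$.

For $(iii)$, let $c=c(u_0)$ and suppose that $u^c$ goes extinct. Decreasing $\mu$ if necessary, choose $\lambda(c)<\nu<\mu<c/2$. For some $\eps>0$, the function $\eps e^{-\nu z}$ is a supersolution of \eqref{eq} at all speeds close to $c$, by \eqref{fbound}. At any speed $c'$ we have $u^{c'}(t)\leq Ce^{(K+\mu^2)t-\mu z}$. Since $c\mu-\mu^2>a$, we also have $f(x,u^c)\leq(c\mu-\mu^2)u^c$ for large $t$. Hence $u^c\leq C'e^{-\mu z}$ for all $t$.

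It follows that $\sup_xe^{\nu z}u^c(t,x)\to0$, so $u^c(T)\leq\frac12\eps e^{-\nu z}$ for some $T$. For $c'$ close to $c$ we obtain $u^{c'}(T)\leq\eps e^{-\nu z}$, using the exponential bound for large $z$ and continuity in $L^\infty$ elsewhere. Thus $u^{c'}$ does not spread for some $c'<c$, contrary to $(i)$. The last claim follows from $(ii)$ and Theorem~\ref{th:regime}$(ii)(a)$.
\end{proof}

\section{Convergence of grounded solutions}\label{sec:conv}

We now prove Theorem~\ref{th:conv}, using the classical weighted energy discussed in \cite[Section~4.1]{BG1}. In the two-patch model, $w=e^{cz/2}u$ solves
$$\partial_tw=\Delta w-Qw+h(z,w).$$
Here $Q=\kappa^2/4$ for $z\geq0$, $Q=c^2/4+1$ for $z<0$, and $h(z,w)=\one_{\{z\geq0\}}e^{cz/2}(g(u)-au)$. Set
$$E[w]=\int_{\R^N}\mathcal E(w),\qquad\mathcal E(w)=\frac12|\nabla w|^2+\frac12Qw^2-\int_0^wh(z,s)\,ds.$$
The last term is at most $Ku^rw^2$ in absolute value.

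\subsection{The case $N=1$}

Let $U$ be a limit solution, and let $w=e^{cz/2}U$. We first show that $|\mathcal E(w)|+|\partial_zw|^2$ is bounded by an integrable function of $z$, independent of $t$. For $z<0$, both $w$ and $\partial_zw$ are $O(e^{cz/2})$. For $z>0$ there are two cases.

If $c>c_0$, take $c/2<\mu<(c+\kappa)/2$, and $Z>0$ such that $KU^r\leq q\leq c\mu-\mu^2-a$ for $z\geq Z$. By Proposition~\ref{prop:tail}, Lemma~\ref{lem:mp} applies to $U-e^{-\mu(z-Z)}$, which can be positive only for $z>Z$. Hence $w$, and therefore $\partial_zw$, decays exponentially.

If $c=c_0$, then $Q=0$ for $z>0$, and Proposition~\ref{prop:tail} gives $w\leq C(1+z)^{1/4}$. By \eqref{conf}, $w$ solves the heat equation with an exponentially decaying source. The gradient estimate in a parabolic cylinder of radius $z/2$ gives $|\partial_zw|\leq C(1+z)^{-3/4}$, which is square integrable.

For a cut-off function $\chi$ we have
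$$\frac d{dt}\int\chi^2\mathcal E(w)=-\int\chi^2(\partial_tw)^2-2\int\chi\chi'\,\partial_zw\,\partial_tw\leq-\frac12\int\chi^2(\partial_tw)^2+2\int\chi'^2(\partial_zw)^2.$$
Letting $\chi\to1$, we find
\be\label{diss}
\frac12\int_{t_1}^{t_2}\!\!\int(\partial_tw)^2\leq E[w(t_1)]-E[w(t_2)].
\ee
So $\partial_tw\in L^2(\R^2)$, and all limit points of $U(t)$ as $t\to\pm\infty$ are stationary. They are limit solutions of $u$. Hence they are $O(W_1)$, and they are nonzero because $u$ is grounded and $N=1$. By (S) they equal $p^*$. By dominated convergence, $E[w(t)]$ has the same limit at $-\infty$ and $+\infty$. Then \eqref{diss} gives $U\equiv p^*$.

Thus $u(t)\to p^*$ locally uniformly. The convergence is uniform by \eqref{left} and \eqref{conf}, and $(i)$ is proved.

\subsection{The case $N\geq2$}

Let $u_0$ be supported in $B_R$. By \eqref{heat}, $w$ and $\nabla w$ have Gaussian decay, locally uniformly in $t>0$. Hence $\frac d{dt}E[w]=-\|\partial_tw\|_2^2$. The same holds for smaller data.

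\medskip
\textit{Step 1: all limit solutions are stationary.} For $0<\sigma<1$, the solution $u_\sigma$ starting from $\sigma u_0$ goes extinct, by Theorem~\ref{th:sharp}. Let $w_\sigma=e^{cz/2}u_\sigma$. By \eqref{W}, $e^{cz/2}W_2$ is a positive supersolution of $-\Delta+Q-2q$, so the quadratic form of this operator is nonnegative. For large $t$, \eqref{conf} and extinction give $Ku_\sigma^r\leq q$, and therefore $E[w_\sigma(t)]\geq0$. Consequently
$$\int_1^\infty\|\partial_tw_\sigma\|_2^2\,dt\leq E[w_\sigma(1)]\leq C,$$
uniformly in $\sigma$. Letting $\sigma\to1$, we get $\partial_tw\in L^2((1,\infty)\times\R^N)$, which proves the claim.

\medskip
\textit{Step 2: localization.} We use the reflection argument of Jones~\cite{J}. Let $\nu\in\R^{N-1}$ be a unit vector and $\xi>R$. By comparison, $u$ lies below its reflection across $\{y\cdot\nu=\xi\}$ in the half-space $\{y\cdot\nu>\xi\}$. Hence
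\be\label{refl}
\nu\cdot\nabla_yu\leq0\qquad\text{where }y\cdot\nu>R.
\ee
Suppose that $u(t_n,x_n)$ stays away from $0$ while $|x_n|\to\infty$. Then $t_n\to\infty$, the $z_n$ are bounded, and $|y_n|\to\infty$. Nonzero limit solutions are positive, so along a subsequence $u(t_n,0,y_n)\geq\delta$ for some $\delta\in(0,p^*(0))$. Moving $y_n$ outwards along its ray, we can arrange that $u(t_n,0,y_n)=\delta$. We may also assume that $y_n/|y_n|\to\nu_0$.

Let $p$ be a limit solution along $(t_n,y_n)$. It is stationary. By \eqref{refl}, $\nu\cdot\nabla_yp\leq0$ whenever $\nu\cdot\nu_0>0$. So $p$ depends only on $z$ and $\xi=y\cdot\nu_0$, and it is nonincreasing in $\xi$. Its limit as $\xi\to-\infty$ is a nonzero one-dimensional stationary solution which is $O(W_1)$. By (S), this limit is $p^*$. In particular $p^*$ is a limit solution of $u$.

Since $p(0,0)=\delta<p^*(0)$, the function $-\partial_\xi p$ is not identically zero. It is therefore a positive solution of the equation linearized at $p$. This implies
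$$\int_{\R^2}e^{cz}\big(|\nabla\chi|^2-\partial_sf(z,p)\chi^2\big)\geq0\qquad\text{for all }\chi\in C_c^\infty(\R^2).$$
Translating $\chi$ towards $\xi=-\infty$, we may replace $p$ by $p^*$. Taking $\chi=\chi_1(z)\chi_2(\xi/L)$ and letting $L\to\infty$, we get the same inequality on $\R$. By Sturm theory, the ODE linearized at $p^*$ then has a positive solution $\Phi$ on $\R$. A multiple of $\Phi$ is at least $1$ on the bounded set $\{z:\ p^*(z)>\eps\}$, with $\eps$ as in \eqref{eps}. Lemma~\ref{lem:liou} gives $p^*\equiv0$, a contradiction.

Thus $u\to0$ as $|x|\to\infty$, uniformly in $t$, and the orbit is relatively compact in $L^\infty$. Its limit points are stationary by Step~1, nonzero by grounding, and $O(W_1)$ by Proposition~\ref{prop:tail}. This proves $(ii)$.

\medskip
\textit{Step 3: the analytic case.} Let $c>c_0$, so that $Q\geq\kappa^2/4>0$. By Step~2, $\partial_tw\leq\Delta w-\kappa^2w/8$ outside a fixed ball. Hence $w+|\nabla w|\leq Ce^{-\kappa|x|/3}$ for $t\geq1$. So the orbit of $w$ is relatively compact in $H^1\cap L^\infty$, and on its closure this topology agrees with that of $L^2$.

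Let $P$ be a limit point. Then $F(t)=E[w(t)]-E[P]$ decreases to $0$. If $F$ vanishes at some time, $w$ is constant afterwards. Otherwise, Proposition~\ref{prop:LS} gives $\vartheta,k,\delta>0$ such that
$$-\frac d{dt}F^\vartheta\geq k\|\partial_tw\|_2\qquad\text{whenever }\|w(t)-P\|_2<\delta.$$
Choose a time at which $\|w-P\|_2+F^\vartheta/k<\delta$. From then on, the orbit stays in this neighbourhood and has finite length in $L^2$. It therefore converges to $P$, which proves $(iii)$.

\appendix
\section{Appendix}

We prove the \L ojasiewicz--Simon inequality in the form used above, following the reduction of Simon~\cite{S}. Let $X=L^2\cap L^\infty(\R^N)$, $\mathcal A=-\Delta+Q$ and $\cM(w)=\mathcal Aw-h(z,w)$.

\begin{Prop}\label{prop:LS}
Let $c>c_0$ and let $g$ be real analytic near $[0,1]$. Let $p$ be a critical ground state such that $P=e^{cz/2}p\in X$. There are $\vartheta\in(0,\frac12]$ and $C$ such that
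$$|E[w]-E[P]|^{1-\vartheta}\leq C\|\cM(w)\|_2$$
for all $w\in H^2\cap X$ close to $P$ in $H^1\cap L^\infty$.
\end{Prop}

\begin{proof}
Since $Q\geq\kappa^2/4$, the operator $\mathcal A^{-1}$ is bounded on $X$. The space $Y=\mathcal A^{-1}X$, with norm $\|\mathcal A\cdot\|_X$, embeds in $H^2\cap W^{1,\infty}$ and contains $P$. We can write $h(z,w)=w\,j(\one_{\{z\geq0\}}e^{-cz/2}w)$, where $j(s)=g(s)/s-a$ is analytic and $j(0)=0$. Hence $\cM:Y\to X$ and $E:Y\to\R$ are analytic near $P$.

We have $\cM'(P)=\mathcal A-B$, where $B=\one_{\{z\geq0\}}(g'(p)-a)$ tends to $0$ at infinity. Multiplication by $B$ is compact from $H^2$ to $L^2$, and from $Y$ to $X$. The kernel $\mathcal K$ of the self-adjoint operator $\mathcal A-B$ is thus finite dimensional, and it lies in $Y$ by elliptic regularity. Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal K$. Then $\mathcal A-B+\Pi$ is injective and Fredholm of index $0$. So it is an isomorphism from $H^2$ to $L^2$, and from $Y$ to $X$.

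The inverse function theorem gives an analytic map $\Psi$ from a neighbourhood of $0$ in $\mathcal K$ into $Y$, with $\Psi(0)=P$ and
$$\cM(\Psi(\xi))+\Pi(\Psi(\xi)-P)=\xi.$$
Given $w$, put $\xi=\Pi(w-P)$ and $\tilde w=\Psi(\xi)$. Then
$$\cM(w)=\cM(w)-\cM(\tilde w)+\Pi(w-\tilde w)=(\mathcal A-B+\Pi+\tilde B)(w-\tilde w),$$
where $\tilde B$ is a function which is small in $L^\infty$. Hence $\|w-\tilde w\|_{H^2}\leq C\|\cM(w)\|_2$. It follows that $\|\cM\|_2\leq C\|\cM(w)\|_2$ on the segment joining $w$ to $\tilde w$. The analytic function $\mathcal G=E\circ\Psi$ therefore satisfies
$$|E[w]-\mathcal G(\xi)|\leq C\|\cM(w)\|_2^2,\qquad|\nabla\mathcal G(\xi)|\leq C\|\cM(w)\|_2.$$
\L ojasiewicz's inequality for analytic functions in finite dimension gives $|\mathcal G(\xi)-\mathcal G(0)|^{1-\vartheta}\leq C|\nabla\mathcal G(\xi)|$ near $0$, for some $\vartheta\in(0,\frac12]$. This proves the result when $\|\cM(w)\|_2\leq1$. Otherwise it holds because $E$ is bounded near $P$.
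\end{proof}

\end{document}
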